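\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\fS{{\mathfrak S}}
\def\fD{{\mathfrak D}}
\def\sA{{\mathcal A}}
\def\sE{{\mathcal E}}
\def\sI{{\mathcal I}}
\def\sS{{\mathcal S}}
\def\sT{{\mathcal T}}
\def\la{{\lambda}}
\def\Gr{{\rm Gr}}
\def\Fl{{\rm Fl}}
\def\GL{{\rm GL}}
\def\supp{{\rm supp}}
\def\diag{{\rm diag}}
\def\dist{{\rm dist}}

\begin{document}
\title{Schubert coefficients of matroids and hook combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schubert classes occur in the class of a torus orbit closure in a Grassmannian, over an arbitrary field. This solves the support problem for Chow classes of matroids in the realizable case. The answer is stated in terms of super-splittings of the matroid. Each of them gives a family of signed permutation modules, and a Schubert coefficient is nonzero exactly when the corresponding Specht module occurs in every one of these families. We also prove a min--max formula for the codimension of the set of Schubert varieties meeting the orbit closure. It follows that the support is the set of lattice points of a polytope and is monotone under weak maps.
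\end{abstract}

\maketitle

\section{Introduction}

The closure of a torus orbit in a Grassmannian is a toric variety whose moment polytope is the base polytope of a matroid $M$. Its class in the Chow ring depends only on $M$, and can be defined even when $M$ is not realizable. The coefficients $d_\nu(M)$ of this class in the Schubert basis are called the Schubert coefficients of $M$. There are three basic problems about them: (1) to compute them; (2) to prove that they are nonnegative, which is true for realizable matroids and is conjectured in general by Berget and Fink \cite{BF}; (3) to find the support of $M$, that is, the set of partitions $\nu$ with $d_\nu(M)\ne0$. For background, see \cite{GGMS}, \cite{Sp} and \cite{FS}.

Schubert coefficients have been studied for special matroids and for special partitions. For example, Klyachko \cite{Kly} computed them for uniform matroids and Hamre \cite{Ha} for sparse paving matroids, while Speyer \cite{Sp} identified one of them with the beta invariant. The work closest to ours is that of Hamre, Schr\"oter, Vecchi and Verkama \cite{HSVV}, who express the classes of snake matroids by ribbon Schur functions. They raise problem (3) in \cite[\S5.2]{HSVV} as a first step towards (2), and they point out that it is regarded as hard already for snake matroids. For partial results in that case, see, e.g., \cite{Mc}, \cite{MvW}, \cite{GHS}.

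In this paper, we will solve problem (3) for every matroid which is realizable over some field. Divide the $n$ elements of $M$ into blocks and give each block a quota. We call this an $(a|b)$-splitting if every basis exceeds the quotas by at most $a$ in total, and falls short of them by at most $b$ in total. Let $c_M(a,b)$ be the largest number of blocks in an $(a|b)$-splitting. We will prove that
$$d_\nu(M)\neq0\iff \#\{(i,j)\in\nu\mid i>a,\ j>b\}\le n-c_M(a,b)\ \text{ for all }a,b\ge0.$$
Non-realizable matroids are not treated, and so we make no claim about (2).

The idea behind the criterion comes from Du and Rui \cite{DR}, who follow Sergeev \cite{Ser} and Berele and Regev \cite{BR}. One induces from $a$ trivial and $b$ sign representations at the same time, and the resulting signed permutation modules contain just the Specht modules whose diagrams fit into an $(a|b)$-hook. An $(a|b)$-splitting gives a subtorus along whose orbits the tautological bundle behaves like a superspace of dimension $a|b$. Its Schur classes are then generating functions of multiplicities in signed permutation modules, and this forces the inequalities. For the converse we use the tangent space method of Belkale \cite{Bel} and Purbhoo \cite{Pu} including, as in \cite{Bel}, the study of a general vector which witnesses the failure of transversality. Our way of extracting a set partition from a generic linear dependence was suggested by Lov\'asz's theorem on Dilworth truncations \cite{Lo}.

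The material is arranged in the following way. We recall signed permutation modules in \S2 and introduce super-splittings in \S3. The inequalities are shown to be necessary in \S4. In \S5 we prove a structure theorem for certain pairs of matrices over a differential field, and in \S6 we use it to produce a super-splitting from a failure of transversality. The main theorem and its consequences are given in \S7.

{\it The following notation is in force in all sections.}

Fix integers $0<r<n$ and an algebraically closed field $\Bbbk$ of any characteristic, and let $E=\{1,\ldots,n\}$. For a field $K$, we regard $K^n$ as an algebra under the coordinatewise product, with the form $\langle x,y\rangle=\sum_ix_iy_i$. Its elements are column vectors, and $K^G$, for $G\subseteq E$, is the subspace of vectors supported on $G$. For subspaces $P,Q\subseteq K^n$, we identify $P\otimes Q$ with the span of the matrices $xy^T$ with $x\in P$, $y\in Q$. Partitions are identified with their Young diagrams, and $m_+=\max(m,0)$.

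\section{Signed permutation modules and hook partitions}

For $a,b,d\ge0$, let $\Lambda(a|b,d)$ be the set of pairs $\la|\mu$ with $\la\in\mathbb N^a$, $\mu\in\mathbb N^b$ and $|\la|+|\mu|=d$. The {\it signed permutation module}
$$N^{\la|\mu}={\rm Ind}_{\fS_\la\times\fS_\mu}^{\fS_d}({\bf 1}\boxtimes{\rm sgn})$$
is the specialization at $q=1$, over $\mathbb Q$, of the signed $q$-permutation module of \cite[\S5]{DR}. Its Frobenius characteristic is $h_\la e_\mu$. Let $S^\tau$ be the Specht module for $\tau\vdash d$. We call $\tau$ an {\it $(a|b)$-hook partition} if $\tau_{a+1}\le b$. The next result is known; see \cite{Ser}, \cite{BR} or \cite[Lem.~4.2, Prop.~5.2]{DR}.

\begin{thm}\label{hook}
The multiplicity $[N^{\la|\mu}:S^\tau]$ is the number of semistandard $\tau$-supertableaux of content $\la|\mu$. It is nonzero for some $\la|\mu\in\Lambda(a|b,d)$ if and only if $\tau$ is an $(a|b)$-hook partition.
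\end{thm}

\begin{Cor}\label{vanish}
Let $\phi$ be a homomorphism from the ring of symmetric functions to a commutative ring such that
$$\sum_{i\ge0}\phi(e_i)q^i=\prod_{i=1}^a(1+\xi_iq)\Big/\prod_{j=1}^b(1+\eta_jq).$$
Then $\phi(s_\tau)=0$ unless $\tau$ is an $(a|b)$-hook partition.
\end{Cor}

\begin{proof}
The Cauchy identity gives
$$\sum_\tau\phi(s_\tau)s_\tau(z)=\prod_m\frac{\prod_j(1-\eta_jz_m)}{\prod_i(1-\xi_iz_m)}=\sum_{\la|\mu}\xi^\la(-\eta)^\mu h_\la(z)e_\mu(z).$$
Hence $\phi(s_\tau)=\sum_{\la|\mu}[N^{\la|\mu}:S^\tau]\,\xi^\la(-\eta)^\mu$, and Theorem \ref{hook} applies.
\end{proof}

For a partition $\nu$, we count the boxes outside the $(a|b)$-hook by
\begin{equation}\label{outside}
|\nu|_{a|b}=\#\{(i,j)\in\nu\mid i>a,\ j>b\}=\sum_{i>a}(\nu_i-b)_+.
\end{equation}
This is also the number of $(a+1)\times(b+1)$ rectangles in $\nu$, a statistic used in \cite{Mc}. We write $\mu\vee(1^e)$ for $\mu$ followed by $e$ parts equal to $1$.

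\begin{Lemma}\label{three}
For $\nu\vdash d$ and $0\le e\le d$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $|\nu|_{a|b}\le e$;
\item[(2)] $\nu$ contains an $(a|b)$-hook partition of size $d-e$;
\item[(3)] $S^\nu$ occurs in $N^{\la|\mu\vee(1^e)}$ for some $\la|\mu\in\Lambda(a|b,d-e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The largest $(a|b)$-hook partition in $\nu$ has size $d-|\nu|_{a|b}$, so (1) and (2) are equivalent. The module in (3) is induced from the $\fS_{d-e}$-module $N^{\la|\mu}$. By the branching rule and Theorem \ref{hook}, (2) and (3) are equivalent.
\end{proof}

\section{Schubert coefficients and super-splittings}

Let $\Gr$ be the Grassmannian of $r$-dimensional subspaces of $\Bbbk^n$, with tautological subbundle $\sS$, and let $\Fl$ be the variety of complete flags in $\Bbbk^n$. For a partition $\nu$ in the $r\times(n-r)$ rectangle and $F\in\Fl$, the Schubert variety
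$$\Omega_\nu(F)=\{U\in\Gr\mid\dim(U\cap F_{n-r+i-\nu_i})\ge i\text{ for }1\le i\le r\}$$
has codimension $|\nu|$ and class $\sigma_\nu=s_\nu(\sS^\vee)$. Only the conditions coming from removable boxes $(i,\nu_i)$ of $\nu$ are needed here, since they imply the others.

For an irreducible closed subset $Y\subseteq\Gr$, put
$$D_\nu(Y)=\{F\in\Fl\mid\Omega_\nu(F)\cap Y\ne\emptyset\},\qquad\delta_\nu(Y)=\dim\Fl-\dim D_\nu(Y).$$
The incidence variety $\{(U,F)\mid U\in Y\cap\Omega_\nu(F)\}$ is a locally trivial fibration over $Y$ whose fibre is a Schubert variety in $\Fl$. So it is irreducible and projective, and its image $D_\nu(Y)$ is irreducible and closed. The next two lemmas use standard arguments.

\begin{Lemma}\label{Kleiman}
Let $\pi:\widetilde Y\to\Gr$ be a morphism from an irreducible projective variety, with image $Y$. Then $\pi^*\sigma_\nu\cap[\widetilde Y]\ne0$ if and only if $\delta_\nu(Y)=0$.
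\end{Lemma}

\begin{proof}
By Kleiman's theorem \cite{Kl}, in any characteristic, $\pi^{-1}\Omega_\nu(F)$ is empty or of pure codimension $|\nu|$ for general $F$. The class in question is then a combination of its components with positive coefficients \cite[\S\S7.1, 8.1]{Fu}. A nonzero effective cycle on a projective variety has positive degree.
\end{proof}

\begin{Lemma}\label{lower}
There is a partition $\tau\subseteq\nu$ with $\delta_\tau(Y)=0$ and $|\tau|\ge|\nu|-\delta_\nu(Y)$.
\end{Lemma}

\begin{proof}
We use induction on $|\nu|$, and may assume that $D=D_\nu(Y)\neq\Fl$. For $0<m<n$, let $D^{(m)}$ be the set of flags which agree with a flag of $D$ except possibly in dimension $m$. It is closed and irreducible, being a $\mathbb P^1$-bundle over a projection of $D$. Any two flags are joined by a sequence of such changes, so $D^{(m)}\ne D$ for some $m$. Then $\Omega_\nu(F)$ depends on $F_m$, and hence $m=n-r+i-\nu_i$ for a removable box $(i,\nu_i)$.

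Let $\nu^-$ be obtained by removing this box. In the definition of $\Omega_{\nu^-}(F)$, the $i$th condition has $F_{m+1}$ in place of $F_m$, the other conditions are unchanged, and none involves $F_m$. Thus $D\subsetneq D^{(m)}\subseteq D_{\nu^-}(Y)$, so that $\delta_{\nu^-}(Y)\le\delta_\nu(Y)-1$. Now apply induction to $\nu^-$.
\end{proof}

The matroid $M$ of a subspace $L\subseteq K^n$ has as its bases the subsets $B\subseteq E$ for which the projection $L\to K^B$ is bijective. Let $c(L)$ be the number of its connected components. This is the largest number of blocks in a set partition $E=\bigsqcup_jE_j$ with $L=\bigoplus_j(L\cap K^{E_j})$, and $c(L)=c(L^\perp)$.

For $L\in\Gr$, let $X_L$ be the closure of the orbit of $L$ under the diagonal torus $T\subseteq\GL_n$. It has dimension $n-c(L)$. For $|\nu|=n-c(L)$, the {\it Schubert coefficient}
$$d_\nu(M)=\deg(\sigma_\nu\cap[X_L])$$
depends only on $M$; see \cite{Sp}, \cite{FS}. It is the coefficient in $[X_L]$ of the Schubert class complementary to $\sigma_\nu$. We write $\supp(M)=\{\nu\mid d_\nu(M)\neq0\}$.

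\begin{Defn}\label{split}
Let $M$ be a matroid on $E$ and $a,b\ge0$. An {\it $(a|b)$-splitting} of $M$ is a set partition of $E$ into nonempty blocks $E_1,\ldots,E_c$, together with {\it quotas} $r_1,\ldots,r_c\in\mathbb N$, such that every basis $B$ satisfies
$$\sum_j(|B\cap E_j|-r_j)_+\le a\quad\text{and}\quad\sum_j(r_j-|B\cap E_j|)_+\le b.$$
A {\it super-splitting} is an $(a|b)$-splitting for some $a,b$. Let $c_M(a,b)$ be the largest number of blocks in an $(a|b)$-splitting.
\end{Defn}

The function $c_M$ is weakly increasing in each variable, and $c_M(0,0)$ is the number of connected components. If $M$ has rank $r$, then taking singleton blocks with all quotas $0$, or all quotas $1$, gives
\begin{equation}\label{trivial}
c_M(r,0)=c_M(0,n-r)=n.
\end{equation}

\begin{example}\label{examples}
(1) Let $G\subsetneq E$ have rank $a$. The singletons of $G$ with quota $0$, together with $E\setminus G$ with quota $r-a$, form an $(a|0)$-splitting with $|G|+1$ blocks.

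(2) The graph $K_{2,m}$ is a union of $m$ paths of length two. A spanning tree contains one of them entirely, and one edge of each of the others. So the paths, with quota $1$, form a $(1|0)$-splitting of the cycle matroid.

(3) A (tipless) spike of rank $m\ge4$ is a union of $m$ disjoint pairs, any two of which form a circuit. The pairs, with quota $1$, form a $(1|1)$-splitting.
\end{example}

Super-splittings arise from nearby subspaces with many components.

\begin{Lemma}\label{linear}
Let $L,L'\subseteq K^n$, and let $P=L\cap L'$ have codimension $a$ in $L$ and $b$ in $L'$. Then the matroid $M$ of $L$ satisfies $c_M(a,b)\ge c(L')$.
\end{Lemma}

\begin{proof}
Take as blocks the components $E_j$ of $L'$, with $r_j=\dim(L'\cap K^{E_j})$. Let $B$ be a basis of $M$ and $G=\bigcup_{j\in J}E_j$. If ${\rm pr}$ is the projection to $K^G$, then
$$|B\cap G|\le\dim{\rm pr}(L)\le\dim{\rm pr}(P)+a\le\sum_{j\in J}r_j+a.$$
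Taking $J=\{j\mid|B\cap E_j|>r_j\}$ gives the first inequality in Definition \ref{split}. The second follows, because $\sum_jr_j-|B|=b-a$.
\end{proof}

\section{Subtorus orbits and the hook inequalities}

Let $L\in\Gr$ have matroid $M$, and fix an $(a|b)$-splitting $(E_j,r_j)_{1\le j\le c}$ of $M$. Let $H\subseteq T$ be the $c$-dimensional subtorus of elements which are constant on each block, and let $\chi_j$ be its character on $\Bbbk^{E_j}$. Put $Y=\overline{H\cdot L}$.

\begin{Prop}\label{subtorus}
If $\delta_\tau(Y)=0$, then $\tau$ is an $(a|b)$-hook partition.
\end{Prop}

\begin{proof}
The map $h\mapsto hL$ extends to an $H$-equivariant morphism $\pi:\widetilde Y\to\Gr$ with image $Y$, where $\widetilde Y$ is a smooth projective toric variety with dense torus $H$. (Refine the normal fan of the polytope spanned by the $H$-weights of the nonzero Pl\"ucker coordinates of $L$.) Let $\sE$ be the trivial bundle on $\widetilde Y$ on whose fibre $H$ acts by $\bigoplus_j\chi_j^{\oplus r_j}$. Consider the equivariant Schur class
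$$\gamma=s_\tau(\pi^*\sS^\vee-\sE^\vee)\in A^*_H(\widetilde Y),$$
obtained from $s_\tau$ by substituting the Chern classes of this virtual bundle for the $e_i$.

A fixed point of $\widetilde Y$ maps to an $H$-stable subspace $U=\bigoplus_j(U\cap\Bbbk^{E_j})$ in $Y$. A Pl\"ucker coordinate which is nonzero on $U$ is nonzero on $L$. Hence there is a basis $B$ of $M$ with $\dim(U\cap\Bbbk^{E_j})=|B\cap E_j|$ for all $j$. The fibre of $\pi^*\sS-\sE$ at this point is therefore
$$\sum_j(|B\cap E_j|-r_j)\chi_j,$$
which is a sum of at most $a$ characters minus a sum of at most $b$ characters.

Suppose that $\tau$ is not an $(a|b)$-hook partition. By Corollary \ref{vanish}, $\gamma$ vanishes at every fixed point. Restriction to the fixed points is injective on the equivariant Chow ring of a smooth projective toric variety \cite{Br}, so $\gamma=0$. Forgetting the action of $H$ gives $\pi^*\sigma_\tau=0$, and then $\delta_\tau(Y)>0$ by Lemma \ref{Kleiman}.
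\end{proof}

\begin{Cor}\label{necessary}
For all $a,b\ge0$, we have $\delta_\nu(X_L)\ge|\nu|_{a|b}+c_M(a,b)-n$.
\end{Cor}

\begin{proof}
Take the splitting above with $c=c_M(a,b)$. The partition $\tau$ given for $Y$ by Lemma \ref{lower} is an $(a|b)$-hook partition contained in $\nu$. Hence
$$\delta_\nu(Y)\ge|\nu|-|\tau|\ge|\nu|_{a|b}.$$
The incidence variety over $X_L$ is irreducible, so its part over the orbit $T\cdot L$ is dense. Thus $D_\nu(X_L)$ lies in the closure of $T\cdot D_\nu(Y)$. Since $D_\nu(Y)$ is $H$-stable and $\dim T/H=n-c$, we get $\delta_\nu(X_L)\ge\delta_\nu(Y)-(n-c)$.
\end{proof}

\section{Configurations over differential fields}

By a {\it differential field} we mean a field $K$ with a $K$-vector space $\fD$ of derivations of $K$. These act on vectors and matrices entry by entry. A subspace is {\it stable} if it is preserved by $\fD$. Sums, intersections, orthogonal complements and tensor products of stable subspaces are stable.

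Given indeterminates $q_1,\ldots,q_m$, we make $K'=K(q_1,\ldots,q_m)$ a differential field as follows. Extend each $\partial\in\fD$ by $\partial q_i=0$, and let $\fD'$ be the $K'$-span of these derivations and the $\partial/\partial q_i$. An {\it extension} of $(K,\fD)$ is the result of finitely many such steps. A stable subspace remains stable in an extension, and we denote it by the same letter.

Fix $\rho\ge1$. For $L\subseteq K^n$, let $L^\rho$ be the space of $n\times\rho$ matrices with columns in $L$. The algebra $K^n$ acts on such matrices column by column, and on pairs of them diagonally. For $n\times\rho$ matrices $\alpha,\beta$, put
$$\alpha*\beta=\diag(\alpha\beta^T)\in K^n,\qquad\langle\alpha,\beta\rangle={\rm tr}(\alpha\beta^T).$$
Thus $(t\alpha)*\beta=\alpha*(t\beta)=t(\alpha*\beta)$ and $\langle t,\alpha*\beta\rangle=\langle t\alpha,\beta\rangle=\langle\alpha,t\beta\rangle$ for $t\in K^n$.

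\begin{Defn}
A {\it configuration} is a pair $(L,z)$, where $L\subseteq K^n$ is a stable subspace, of any dimension, and $z=(\alpha,\beta)\in L^\rho\times(L^\perp)^\rho$ satisfies $\alpha*\beta=0$. Its {\it tangent space} is
$$\sT(L,z)=\{(\dot\alpha,\dot\beta)\in L^\rho\times(L^\perp)^\rho\mid\dot\alpha*\beta+\alpha*\dot\beta=0\}.$$
This contains the subspace $\fD z=\{\partial z\mid\partial\in\fD\}$. The configuration is {\it full} if $\fD z=\sT(L,z)$. It is {\it spanning} if no stable subspace $P\subsetneq L$ has $\alpha\in P^\rho$ and no stable subspace $Q\subsetneq L^\perp$ has $\beta\in Q^\rho$.
\end{Defn}

One may think of a full configuration as the generic point of a generically reduced component of the scheme $\alpha*\beta=0$. We work with derivations in order to treat all characteristics at once. Note that the definition is symmetric under exchanging $L$ with $L^\perp$ and $\alpha$ with $\beta$.

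Put
$$\Theta=\{t\in K^n\mid tz\in L^\rho\times(L^\perp)^\rho\}.$$
This is the orthogonal complement of the image of the map $(\dot\alpha,\dot\beta)\mapsto\dot\alpha*\beta+\alpha*\dot\beta$ on $L^\rho\times(L^\perp)^\rho$. Hence
\begin{equation}\label{dimT}
\dim\sT(L,z)=\rho n-n+\dim\Theta.
\end{equation}
The following lemma is where set partitions first appear.

\begin{Lemma}\label{spanning}
If $(L,z)$ is full and spanning, then $\dim\sT(L,z)\le\rho n-n+c(L)$.
\end{Lemma}

\begin{proof}
Write $\sT=\sT(L,z)$, and let $\sA$ be the unital subalgebra of $K^n$ generated by $\Theta$. Like every unital subalgebra, $\sA$ consists of the vectors which are constant on the blocks $E_j$ of some set partition. In particular, it is stable.

Let $\theta\in\Theta$ and $\partial\in\fD$. Since $L$ and $L^\perp$ are stable, $\partial(\theta z)\in L^\rho\times(L^\perp)^\rho$. Moreover,
$$\partial(\theta\alpha)*\beta+\alpha*\part%
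ial(\theta\beta)=\theta\,\partial(\alpha*\beta)+2(\partial\theta)(\alpha*\beta)=0.$$
So $\partial(\theta z)\in\sT$, and
$$\theta\,\partial z=\partial(\theta z)-(\partial\theta)z\in\sT+\sA z.$$
By fullness, $\theta\sT\subseteq\sT+\sA z$. Thus $\sT+\sA z$ is closed under multiplication by $\Theta$, and hence by $\sA$. Taking first components, we find that
\begin{equation}\label{closed}
\sA\d%
ot\alpha\subseteq U:=L^\rho+\sA\alpha\quad\text{for all }(\dot\alpha,\dot\beta)\in\sT.
\end{equation}

This has two consequences. First, $U$ is stable, because $\partial(h\alpha)=(\partial h)\alpha+h\,\partial\alpha\in U$ for $h\in\sA$. Second, $U\zeta\subseteq U$ for every $\rho\times\rho$ matrix $\zeta$, because $(\alpha\zeta,-\beta\zeta^T)\in\sT$. Therefore $U=\bar L^\rho$ for a stable subspace $\bar L\supseteq L$.

Now $\beta$ is orthogonal to $L^\rho$, and $\langle h\alpha,\beta\rangle=\langle h,\alpha*\beta\rangle=0$ for all $h$. So the columns of $\beta$ lie in the stable subspace $\bar L^\perp\subseteq L^\perp$. As $(L,z)$ is spanning, $\bar L=L$, that is, $\sA\alpha\subseteq L^\rho$. The columns of $\alpha$ then lie in the stable subspace $\bigoplus_j(L\cap K^{E_j})$ of $L$, which must be all of $L$. Hence $\dim\Theta\le\dim\sA\le c(L)$, and the lemma follows from \eqref{dimT}.
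\end{proof}

A full configuration which is not spanning can be replaced by one with a larger tangent space.

\begin{Lemma}\label{move}
Let $(L,z)$ be full, with $z=(\alpha,\beta)$, and suppose that $\alpha\in P^\rho$ for a stable subspace $P\subseteq L$ of codimension $e$. Then, over an extension, there is a full configuration $(P,z')$, with $z'=(\alpha,\beta')$, such that
$$\dim\sT(P,z')=\dim\sT(L,z)+\rho e.$$
Moreover, if $Q$ is a stable subspace over any further extension and $\beta'\in Q^\rho$, then $\beta\in Q^\rho$.
\end{Lemma}

\begin{proof}
For $U\in\{L,P\}$, let $N(U)=\{\gamma\in(U^\perp)^\rho\mid\alpha*\gamma=0\}$. As in \eqref{dimT},
$$\dim N(U)=\rho(n-\dim U)-n+\dim\{t\in K^n\mid t\alpha\in U^\rho\}.$$
If $t\alpha\in L^\rho$, then $(t\alpha,0)\in\sT(L,z)$. By fullness, $t\alpha=\partial\alpha$ for some $\partial\in\fD$, and so $t\alpha\in P^\rho$. The last term above is therefore the same for $L$ and $P$, and $N(L)$ has codimension $m=\rho e$ in $N(P)$.

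Choose a basis $\gamma_1,\ldots,\gamma_m$ of a complement to $N(L)$ in $N(P)$. These elements are linearly independent modulo $(L^\perp)^\rho$. Adjoin indeterminates $q_1,\ldots,q_m$, and put
$$\beta'=\beta+\sum_iq_i\gamma_i.$$
Then $(P,z')$ is a configuration. Since $\gamma_i=\partial\beta'/\partial q_i$, the last assertion is clear.

Let $s=\dim\sT(L,z)$, and choose $\partial_1,\ldots,\partial_s\in\fD$ such that the $\partial_lz$ form a basis of $\sT(L,z)$. The $s+m$ elements $\partial_lz'$ and $(0,\gamma_i)$ of $\fD'z'$ are polynomial in the $q_i$, and they are linearly independent when all $q_i=0$. Hence $\dim\fD'z'\ge s+m$.

On the other hand, $\sT(P,z')$ is the kernel of a matrix which is polynomial in the $q_i$. Setting all $q_i=0$ shows that $\dim\sT(P,z')\le\dim\sT(P,z)$. The condition $\dot\beta\in(L^\perp)^\rho$ defines a subspace of $\sT(P,z)$ of codimension at most $m$, and this subspace lies in $\sT(L,z)$. Hence $\dim\sT(P,z')\le s+m$. Since $\fD'z'\subseteq\sT(P,z')$, the two spaces are equal and have dimension $s+m$.
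\end{proof}

Put $\dist(L,L')=\dim L+\dim L'-2\dim(L\cap L')$. This is a metric on the subspaces of $K^n$, and $\dist(L^\perp,L'^\perp)=\dist(L,L')$.

\begin{thm}\label{structure}
Let $(L,z)$ be a full configuration. Then, over an extension, there is a stable subspace $L'$ such that $z\in L'^\rho\times(L'^\perp)^\rho$ and
$$\dim\sT(L,z)+\rho\,\dist(L,L')\le\rho n-n+c(L').$$
\end{thm}

\begin{proof}
We use downward induction on $\dim\sT(L,z)$, which is at most $\rho n$. If $(L,z)$ is spanning, take $L'=L$ and apply Lemma \ref{spanning}. Otherwise we may assume, by symmetry, that Lemma \ref{move} applies with $e>0$. Let $L'$ be the subspace given by induction for $(P,z')$. Then $\alpha\in L'^\rho$ and $\beta'\in(L'^\perp)^\rho$, whence $\beta\in(L'^\perp)^\rho$. Since $\dist(L,L')\le e+\dist(P,L')$, we have
$$\dim\sT(L,z)+\rho\,\dist(L,L')\le\dim\sT(P,z')+\rho\,\dist(P,L')\le\rho n-n+c(L').\qedhere$$
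\end{proof}

\section{Relations among generic products}

Let $L\in\Gr$ have matroid $M$. Take bases $x_1,\ldots,x_r$ of $L$ and $y_1,\ldots,y_{n-r}$ of $L^\perp$, and write them as the columns of matrices $x$ and $y$. For a field $K$, let $K^\nu$ be the space of $r\times(n-r)$ matrices supported on the diagram $\nu$. The linear relations among the coordinatewise products $x_iy_j$, $(i,j)\in\nu$, form the space
\begin{equation}\label{relations}
\{w\in\Bbbk^\nu\mid\diag(xwy^T)=0\}.
\end{equation}
Let $k_\nu(L)$ be its dimension for generic bases. This is also its least possible dimension.

\begin{Lemma}\label{tangent}
We have $\delta_\nu(X_L)\le k_\nu(L)$.
\end{Lemma}

\begin{proof}
Choose $x,y$ generically, and choose $v_1,\ldots,v_{n-r}\in\Bbbk^n$ with $\langle v_j,y_{j'}\rangle=\delta_{jj'}$. Shuffle the sequences $x_1,\ldots,x_r$ and $v_{n-r},\ldots,v_1$ so that $x_i$ precedes $v_j$ exactly when $j\le\nu_i$. We obtain an ordered basis of $\Bbbk^n$ in which $x_i$ has position $n-r+i-\nu_i$. Its flag $F$ satisfies $L\in\Omega_\nu(F)$.

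Let $G_L$ and $G_F$ be the stabilizers of $L$ and $F$ in $\GL_n$, with Lie algebras $\mathfrak g_L$ and $\mathfrak g_F$, and let $\mathfrak t$ be the Lie algebra of $T$. Then $TG_L\cdot F\subseteq D_\nu(X_L)$. So $\delta_\nu(X_L)$ is at most the codimension of $TG_LG_F$ in $\GL_n$. Differentiating the multiplication map at the identity, we see that this is at most the codimension of $\mathfrak t+\mathfrak g_L+\mathfrak g_F$ in $\mathfrak{gl}_n$.

Take orthogonal complements for the trace form. We have $\mathfrak g_L^\perp=L\otimes L^\perp$, and $\mathfrak g_F^\perp$ consists of the maps which are strictly upper triangular in our ordered basis. As $x_iy_j^T$ is the matrix unit sending $v_j$ to $x_i$, their intersection is $x\Bbbk^\nu y^T$. Finally, $\mathfrak t^\perp$ consists of the matrices with zero diagonal. So $(\mathfrak t+\mathfrak g_L+\mathfrak g_F)^\perp$ is isomorphic to \eqref{relations}.
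\end{proof}

\begin{Prop}\label{sufficient}
There exist $a,b\ge0$ such that $k_\nu(L)\le|\nu|_{a|b}+c_M(a,b)-n$.
\end{Prop}

\begin{proof}
Put $k=k_\nu(L)$. If $k=0$, take $(a,b)=(r,0)$ and use \eqref{trivial}. Assume that $k>0$.

{\it Step 1: the generic relation.} Fix $\Bbbk$-bases $(\ell_l)$ of $L$ and $(\ell'_l)$ of $L^\perp$, and put
$$x_i=\sum_lg_{il}\ell_l,\qquad y_j=\sum_lg'_{jl}\ell'_l,$$
where the $g_{il}$ and $g'_{jl}$ are $p=r^2+(n-r)^2$ indeterminates. Let $w_1,\ldots,w_k$ be a basis for the relations over $\Bbbk(g,g')$. With further indeterminates $s_1,\ldots,s_k$, put
$$K=\Bbbk(g,g',s),\qquad w=\sum_ms_mw_m.$$
Let $\fD$ be the $K$-span of the $p+k$ partial derivatives. The subspaces $L$ and $L^\perp$, with scalars extended to $K$, are stable.

Let $\sI$ be the space of triples $(\dot x,\dot y,\dot w)\in L^r\times(L^\perp)^{n-r}\times K^\nu$ satisfying
$$\diag(\dot xwy^T+xw\dot y^T+x\dot wy^T)=0.$$
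The triples with $\dot x=0$ and $\dot y=0$ form a space of dimension $k$, so $\dim\sI\le p+k$. The map $\partial\mapsto(\partial x,\partial y,\partial w)$ sends $\fD$ into $\sI$. It is injective: if $\partial x=0$ and $\partial y=0$, then $\partial$ kills $\Bbbk(g,g')$ and $\partial w=\sum_m(\partial s_m)w_m$. Hence it is an isomorphism $\fD\cong\sI$.

{\it Step 2: a full configuration.} Let $\rho\ge1$ be the rank of $w$. Write $w=uv^T$, where $u$ consists of $\rho$ linearly independent columns of $w$. Then $u$ and $v$ have rank $\rho$, and their entries are rational functions of the entries of $w$. Put $\alpha=xu$, $\beta=yv$ and $z=(\alpha,\beta)$. Since $\alpha\beta^T=xwy^T$ has zero diagonal, $(L,z)$ is a configuration.

The map $(\dot x,\dot y)\mapsto(\dot xu,\dot yv)$ from $L^r\times(L^\perp)^{n-r}$ to $L^\rho\times(L^\perp)^\rho$ is surjective, with kernel of dimension $p-\rho n$. Moreover,
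\begin{equation}\label{lift}
(\dot x,\dot y,0)\in\sI\iff(\dot xu,\dot yv)\in\sT(L,z).
\end{equation}
If $\partial\in\fD$ corresponds to such a triple, then $\partial w=0$, so $\partial u=0$ and $\partial v=0$, and hence $\partial z=(\dot xu,\dot yv)$. Thus $(L,z)$ is full.

By \eqref{lift}, the subspace $W=\{\partial w\mid\partial\in\fD\}$ of $K^\nu$ has dimension
$$(p+k)-\big(p-\rho n+\dim\sT(L,z)\big)=k+\rho n-\dim\sT(L,z).$$
Apply Theorem \ref{structure} to obtain a stable subspace $L'$ over an extension $K'$, and extend all scalars to $K'$. Put $P=L\cap L'$ and $Q=L^\perp\cap L'^\perp$. Let $a$ and $b$ be the codimensions of $P$ in $L$ and in $L'$. Then $Q$ has codimension $b$ in $L^\perp$, and $\dist(L,L')=a+b$. So we have $\alpha\in P^\rho$, $\beta\in Q^\rho$ and
\begin{equation}\label{dimW}
\dim W\ge k+n-c(L')+\rho(a+b).
\end{equation}

{\it Step 3: a lower bound for $V=xK'^\nu y^T\cap(P\otimes Q)$.} The matrix $xwy^T=\alpha\beta^T$ lies in the stable subspace $P\otimes Q$. Hence, for $\partial\in\fD$,
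$$x(\partial w)y^T+(\partial x)u\,\beta^T+\alpha\big((\partial y)v\big)^T=\partial(xwy^T)\in P\otimes Q.$$
Let $P_0\subseteq P$ and $Q_0\subseteq Q$ be the column spaces of $\alpha$ and $\beta$, both of dimension $\rho$. Then
$$xWy^T\subseteq P\otimes Q+L\otimes Q_0+P_0\otimes L^\perp,$$
and $P\otimes Q$ has codimension at most $\rho(a+b)$ in the right hand side. As $\dim xWy^T=\dim W$, it follows from \eqref{dimW} that
$$\dim V\ge k+n-c(L').$$

{\it Step 4: an upper bound for $V$.} We claim that $x_1,\ldots,x_a$ is a basis of $L$ modulo $P$. If not, then $x_i\in U:=P+{\rm span}(x_1,\ldots,x_{i-1})$ for some $i\le a$. For this $i$, the derivations $\partial/\partial g_{il}$ preserve $U$. So $U$ contains every $\ell_l=\partial x_i/\partial g_{il}$, which is impossible since $\dim U<\dim L$. In the same way, $y_1,\ldots,y_b$ is a basis of $L^\perp$ modulo $Q$.

Therefore $P\otimes Q$ maps isomorphically onto
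$$\big(L/{\rm span}(x_1,\ldots,x_a)\big)\otimes\big(L^\perp/{\rm span}(y_1,\ldots,y_b)\big).$$
So an element of $V$ is determined by the coefficients of the $x_iy_j^T$ with $(i,j)\in\nu$, $i>a$ and $j>b$. This gives $\dim V\le|\nu|_{a|b}$.

Steps 3 and 4 show that $k\le|\nu|_{a|b}+c(L')-n$. The matroid of $L$ is unchanged by extension of scalars, so $c(L')\le c_M(a,b)$ by Lemma \ref{linear}.
\end{proof}

\section{The support of a realizable matroid}

We can now prove the main result.

\begin{thm}\label{main}
Let $L\in\Gr$ have matroid $M$, and let $\nu$ be any partition in the $r\times(n-r)$ rectangle. Then
$$\delta_\nu(X_L)=k_\nu(L)=\max_{a,b\ge0}\big(|\nu|_{a|b}+c_M(a,b)-n\big).$$
In particular, $\sigma_\nu\cap[X_L]\ne0$ if and only if $|\nu|_{a|b}\le n-c_M(a,b)$ for all $a,b\ge0$.
\end{thm}

\begin{proof}
The maximum is at most $\delta_\nu(X_L)$ by Corollary \ref{necessary}. We have $\delta_\nu(X_L)\le k_\nu(L)$ by Lemma \ref{tangent}, and $k_\nu(L)$ is at most the maximum by Proposition \ref{sufficient}. The last assertion follows from Lemma \ref{Kleiman}.
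\end{proof}

A matroid which is realizable over a field is also realizable over its algebraic closure. Thus we obtain the solution of the support problem.

\begin{Cor}\label{support}
Let $M$ be a matroid of rank $r$ on $E$ which is realizable over some field, and let $\nu$ be a partition of $n-c_M(0,0)$ in the $r\times(n-r)$ rectangle. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $d_\nu(M)>0$;
\item[(2)] $|\nu|_{a|b}\le n-c_M(a,b)$ for all $a,b\ge0$;
\item[(3)] for all $a,b\ge0$, with $e=n-c_M(a,b)$, the Specht module $S^\nu$ occurs in a signed permutation module $N^{\la|\mu\vee(1^e)}$ with $\la|\mu\in\Lambda(a|b,|\nu|-e)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Theorem \ref{main} gives the equivalence of (1) and (2). Since $c_M(a,b)\ge c_M(0,0)$, we have $0\le e\le|\nu|$, and Lemma \ref{three} gives the equivalence of (2) and (3).
\end{proof}

\begin{example}
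For connected $M$, condition (2) says that at least $c_M(a,b)-1$ boxes of $\nu$ lie in the first $a$ rows or the first $b$ columns. Let $\nu\in\supp(M)$, and consider the splittings of Example \ref{examples}.

(1) We have $\nu_1+\cdots+\nu_a\ge|G|$ for every proper flat $G$ of rank $a$.

(2) For $K_{2,m}$ with $m\geq2$, we get $\nu_1\ge m-1$. Here $n-r=m-1$, so the first row of $\nu$ must fill the first row of the rectangle. The flats of rank one give only $\nu_1\ge1$.

(3) For a realizable spike of rank $m$, we get $\nu_1+\nu^t_1\ge m$, where $\nu^t$ is the conjugate partition. This inequality involves a row and a column together. For instance, the square $(5^5)$ is not in the support when $m=13$.
\end{example}

The next consequence says that the support has no holes.

\begin{Cor}\label{convex}
Let $M$ be as in Corollary \ref{support}. Then $\supp(M)$ is the set of all lattice points of the polytope in $\mathbb R^r$ defined by $\nu_1\ge\cdots\ge\nu_r\ge0$, $\sum_i\nu_i=n-c_M(0,0)$ and
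$$\nu_{a+1}+\cdots+\nu_s\le(s-a)b+n-c_M(a,b)\qquad(0\le a<s\le r,\ \ 0\le b\le n-r).$$
\end{Cor}

\begin{proof}
By \eqref{trivial}, the inequality with $(a,s,b)=(0,1,n-r)$ says that $\nu$ lies in the rectangle. For such $\nu$, condition (2) of Corollary \ref{support} holds trivially if $a\ge r$ or $b>n-r$. In the remaining cases, \eqref{outside} shows that $|\nu|_{a|b}$ is the largest of the sums $\sum_{i=a+1}^s(\nu_i-b)$ with $a\le s\le r$.
\end{proof}

\begin{Cor}\label{weak}
Let $M$ and $M'$ be connected matroids of rank $r$ on $E$, realizable over possibly different fields. If every basis of $M'$ is a basis of $M$, then $\supp(M')\subseteq\supp(M)$.
\end{Cor}

\begin{proof}
Every $(a|b)$-splitting of $M$ is an $(a|b)$-splitting of $M'$. So $c_M(a,b)\le c_{M'}(a,b)$, and Corollary \ref{support} applies.
\end{proof}

Corollary \ref{weak} does not come from degenerating one torus orbit to another, since $M$ and $M'$ need not be realizable over a common field.

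\begin{rem}
Both $d_\nu(M)$ and $c_M(a,b)$ are defined for every matroid. However, the arguments of \S4 and \S6 both use a realization, and we do not know whether either implication between (1) and (2) in Corollary \ref{support} holds for non-realizable matroids. It is natural to ask whether $d_\nu(M)$ is always positive when (2) holds and zero when it fails. An affirmative answer would refine the conjecture of Berget and Fink.
\end{rem}

\end{document}
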